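\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amscd,enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\makeatletter\let\c@equation\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[A short proof of the GLR conjecture for $\Z/4\times\Z/4$]
{A short proof of the Gromov--Lawson--Rosenberg conjecture for the group
$\Z/4\times\Z/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

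\begin{document}

\begin{abstract}
We give a short proof of the theorem of B\'arcenas, Garc\'ia-Hern\'andez
and Reinauer that the Gromov--Lawson--Rosenberg conjecture holds for
$C_4\times C_4$ in all dimensions $n\geq5$. In even dimensions, a circle
transfer writes every class as a sum of lens-space bundles and a toral
class. In odd dimensions, two elementary lemmas on the augmentation ideal
of the representation ring reduce the problem to cyclic subgroups and to
the even case. Dimension five needs one further manifold, obtained from
four linear spheres by equivariant surgery. Neither the Adams spectral
sequence nor the orders of the real connective $K$-groups are used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:introduction}

A closed spin manifold with a metric of positive scalar curvature (PSC)
has vanishing Rosenberg index \cite{Rosenberg}. The
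Gromov--Lawson--Rosenberg (GLR) conjecture predicts the converse for
connected manifolds of dimension $n\geq5$. If the fundamental group is
$G$, the index is the image of the bordism class of the manifold under
\[
\Omega_n^{\Spin}(BG)\xrightarrow{D}ko_n(BG)\xrightarrow{\per}KO_n(BG)
\xrightarrow{A}KO_n(C_r^*(G)).
\]
The three maps are the Atiyah--Bott--Shapiro orientation, inversion of
the Bott class, and real assembly. From now on $G=C_4\times C_4$, where
$C_4$ is cyclic of order four.

For finite groups the conjecture holds after multiplication by Bott
manifolds \cite{RosenbergStolz}. In the unstable form above it fails for
certain infinite groups \cite{Schick}. Botvinnik, Gilkey and Stolz
\cite{BGS} proved it for finite groups with periodic cohomology, and so
for cyclic groups. Abelian $2$-groups were studied in the theses
\cite{Siegemeyer,Reinauer}. The following theorem is due to B\'arcenas,
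Garc\'ia-Hern\'andez and Reinauer \cite{BGHR}; our purpose is to give a
simpler proof.

\begin{theorem}[Main result]\label{thm:main}
Suppose that $n\geq5$, that $M^n$ is a closed connected smooth spin
manifold with $\pi_1(M)=C_4\times C_4$, and that $f:M\to BG$ is the
classifying map of its universal cover. A metric of positive scalar
curvature exists on $M$ if and only if $(A\circ\per\circ D)[M,f]=0$.
\end{theorem}

The proof in \cite{BGHR} computes Adams differentials to bound the order
of the index kernel in each degree. It attains the bounds with matrices
of eta invariants in odd degrees and with manifolds in each Adams
filtration in even degrees, and it treats dimensions five and six
separately. We start from the same two theorems, Stolz's reduction to
$ko$-homology and the cyclic case, but we do not compute $ko_*(BG)$.
Instead we show that every class of zero index is a PSC class plus a
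class coming from the torus $S^1\times S^1\subset BG$.

Section~\ref{sec:notation} collects the quoted results.
Section~\ref{sec:transfer} deals with all even degrees at once. The point
is that a spin bordism class over $\CP^\infty$ is an $S^2$-bundle, up to
a class over the base point, and the circle transfer turns $S^2$-bundles
into lens-space bundles. Section~\ref{sec:algebra} proves two lemmas on
the augmentation ideal $J$ of the representation ring.
Section~\ref{sec:odd} identifies $ku_{2m-1}(BG)$ with the dual of
$J/J^{m+1}$. The first lemma then says that this group is generated by
cyclic induction. The second says that a real class of zero index and odd
degree at least seven is a realification, up to $\eta$ times a class of
even degree. In degree five the same lemma leaves a defect of order at
most two, which Section~\ref{sec:five} removes.
Section~\ref{sec:conclusion} handles the toral classes and finishes the
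proof.

\subsection{Relation to earlier work}
From \cite{BGHR} we take the use of the Wood and Gysin sequences in this
problem, and the discovery that cyclic induction suffices in odd degrees
except for one class in degree five. Our five-manifold is built
differently from the affine torus-bundle representative of that paper,
but both contain lens-space bundles over a four-holed sphere. Such
gluings are related to the Toda brackets of
\cite{BotvinnikRosenberg,HankeOdd}.

Lens-space bundles were used as PSC generators in \cite{BGS}, and cyclic
induction was used for other $2$-groups in \cite{Malhotra}. The Gysin
description of the $ku$-homology of cyclic groups is in \cite{Hashimoto}.
Replacing a manifold by a sphere bundle over a submanifold is a classical
device of bordism theory; compare \cite{ConnerFloyd}. The pairing in
Section~\ref{sec:odd} is the well-known topological form of the eta
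invariant \cite{Wilson,APS}, and duality between connective $K$-homology
and representation rings is a theme of \cite{BG03,BG10}. The relation
$v^6c(p)=0$ proved in Lemma~\ref{lem:toral} is a weak form of results in
\cite{GVW,Davis}. No result of \cite{BGHR} is used in the proofs.

\subsection{AI tool disclosure}
This article was written by an AI system. No step relies on a computer
calculation.

\section{Notation, quoted theorems, and two exact sequences}
\label{sec:notation}

\subsection{Global conventions}
Put $Y=BC_4$, so that $BG=Y\times Y$. Unless they are called integral,
homology groups and representation rings are localized at $2$.
Accordingly $\Q/\Z$ stands for its $2$-primary part, and
$L^\vee=\Hom(L,\Q/\Z)$. The letter $\Gamma$ denotes $C_4$ or $G$. The
reduced groups $\widetilde{ko}_n(B\Gamma)$ are finite $2$-groups, so the
integral group $ko_n(B\Gamma)$ embeds in its localization.

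We write $\eta\in ko_1$, $\mu\in ko_8$ and $v\in ku_2$ for the usual
generators. For $n\geq0$ the group $ko_n$ is $\Z_{(2)}$ if $4\mid n$, is
$\Z/2$ generated by $\eta\mu^d$ or $\eta^2\mu^d$ if $n=8d+1$ or $8d+2$,
and is zero otherwise.

A real representation $E$ of $\Gamma$ defines a class in $KO^0(B\Gamma)$,
and hence a Kronecker product $\langle E,\xi\rangle\in KO_n$ for
$\xi\in ko_n(B\Gamma)$. We say that $\xi$ has \emph{zero index} if
$\langle E,\xi\rangle=0$ for every $E$. Taking $E$ trivial shows that
such a class is reduced, hence torsion. The condition is equivalent to
$A(\per\,\xi)=0$. Indeed, $\langle E,\xi\rangle$ is the image of
$A(\per\,\xi)$ under the map induced by $E$. The algebra
$\mathbb R\Gamma$ is a product of copies of $\mathbb R$, which are
detected by the real characters, and copies of $\C$, whose $K$-theory is
torsion-free.

\subsection{Positive scalar curvature classes}
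Let $P_n(Z)\subset ko_n(Z)$ be the $\Z_{(2)}$-span of the classes
$D[N,g]$ with $N$ a closed spin PSC manifold. These subgroups are natural
in $Z$, and the elements of $P_n(B\Gamma)$ have zero index
\cite{Rosenberg}.

By Anderson--Brown--Peterson \cite{ABP}, the map $D:M\Spin\to ko$ has a
section at the prime $2$. Thus $D$ is onto on the homology of every pair.
A product of closed manifolds has a PSC metric as soon as one factor
does. It follows that a cross product of two $ko$-classes lies in $P_*$
if one of the factors does. In particular $P_*(Z)$ is a $ko_*$-submodule.

We quote three theorems on scalar curvature.

\begin{theorem}[Reduction to $ko$-homology]\label{thm:stolz}
Let $M$ be a closed connected spin manifold of dimension $n\geq5$, and
let $f:M\to B\pi_1(M)$ classify its universal cover. If $D[M,f]=D[N,g]$
in integral $ko$-homology for some closed spin PSC manifold $N$ over
$B\pi_1(M)$, then $M$ has a PSC metric.
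\end{theorem}

This is due to Stolz \cite{Stolz} at the prime $2$, and to Jung and
F\"uhring \cite{Fuehring} away from $2$; see
\cite[Theorem~1.7]{StolzSurvey}.

\begin{theorem}[The cyclic case \cite{BGS}]\label{thm:cyclic}
The GLR conjecture holds for $C_4$. Consequently, for $n\geq5$, every
class of zero index in $ko_n(Y)$ lies in $P_n(Y)$.
\end{theorem}

For the second sentence, represent an odd multiple of the class by a spin
manifold over $Y$. Surgery makes this manifold connected and its
reference map an isomorphism on $\pi_1$.

\begin{theorem}[Equivariant surgery {\cite[Theorem~2]{HankeSymmetry}}]
\label{thm:surgery}
Let $N$ be a $G$-manifold with an invariant PSC metric. Let $V',V''$ be
orthogonal representations of a subgroup $G'$, with $\dim V''\geq3$. If
an equivariantly embedded codimension-zero submanifold
$G\times_{G'}(S(V')\times D(V''))$ of $N$ is replaced by
$G\times_{G'}(D(V')\times S(V''))$, the resulting $G$-manifold has an
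invariant PSC metric.
\end{theorem}

This version of the Gromov--Lawson surgery theorem \cite{GromovLawson}
was first stated by B\'erard Bergery. We need it only in dimension five.

\subsection{The Wood and Gysin sequences}
The Wood cofiber sequence of $ko$-modules (see \cite{BG10}) gives, for
every space or pair $Z$, an exact sequence
\begin{equation}\label{eq:wood}
ko_{n-1}(Z)\xrightarrow{\eta}ko_n(Z)\xrightarrow{c}ku_n(Z)
\xrightarrow{R}ko_{n-2}(Z)\xrightarrow{\eta}ko_{n-1}(Z).
\end{equation}
Here $c$ is complexification. In periodic $K$-theory $Rw$ is the
realification of $v^{-1}w$, so that there
\begin{equation}\label{eq:cR}
cRw=v^{-1}w+\overline{v^{-1}w}.
\end{equation}
The bar is complex conjugation, and $\bar v=-v$.

Let $H\to\CP^\infty$ be the Hopf line bundle. As a model for $Y$ we take
the circle bundle $S(H^4)=S^\infty/C_4$. Its fiber $S^1\subset Y$ over
the base point generates $\pi_1(Y)$. Since $H^4$ is spin, there are exact
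Gysin sequences
\begin{equation}\label{eq:gysin}
h_{n-1}(\CP^\infty\times Z)\xrightarrow{\tau}h_n(Y\times Z)
\xrightarrow{\pi}h_n(\CP^\infty\times Z)
\end{equation}
for $h=\Omega^{\Spin}$, $ko$ and $ku$, compatible with $D$. Again $Z$ may
be a pair. In bordism, the transfer $\tau$ sends a manifold with a line
bundle $L$ to the circle bundle $S(L^4)$.

\begin{lemma}[Spaces with odd homology]\label{lem:oddcells}
Let $Z$ be $Y$ or $\CP^\infty_+\wedge Y$. Then $\widetilde{ku}_*(Z)$
vanishes in even degrees and injects into $\widetilde K_*(Z)$. The group
$ku_{2m-1}(Y)$ has order $4^m$.
\end{lemma}

\begin{proof}
The reduced homology of $Z$ lies in odd degrees. So the
Atiyah--Hirzebruch spectral sequences for $ku$ and $K$ collapse, and the
first injects into the second. For $Y$, each odd homology group in
positive degree is $\Z/4$.
\end{proof}

\section{The circle transfer and even degrees}\label{sec:transfer}

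We regard $Z$ as the subspace $*\times Z$ of $\CP^\infty\times Z$.

\begin{lemma}[Classes over $\CP^\infty$]\label{lem:transfer}
For every CW complex $Z$:
\begin{enumerate}[\upshape(i)]
\item complexification is injective on $ko_*(\CP^\infty\times Z,Z)$;
\item the image of $\tau$ in $ko_n(Y\times Z)$ is contained in
$P_n(Y\times Z)+\im ko_n(S^1\times Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The space $\CP^\infty$ is the Thom space of the universal line
bundle. Taking the transverse preimage of the zero section gives the
standard isomorphism of $\Omega_*^{\Spin}$-modules
\[
\Omega_k^{\Spin}(\CP^\infty\times Z,Z)\cong\Omega_{k-2}^{\Spin^c}(Z);
\]
see \cite[Chapter~XI]{Stong}. Since $\Omega_1^{\Spin^c}=0$, the
nonbounding spin circle acts trivially on these groups. As $D$ is onto,
$\eta$ acts trivially on $ko_*(\CP^\infty\times Z,Z)$. Now use
\eqref{eq:wood}.

(ii) Since $D$ is onto, it suffices to consider a closed spin manifold
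$B$ with a map $(\ell,g):B\to\CP^\infty\times Z$. By transversality we
may assume that $\ell$ is the Pontryagin--Thom map of a codimension-two
submanifold $B_0$. Thus $\ell$ is constant outside the interior of a
closed tubular neighborhood $U$, the disk bundle of a complex line bundle
$\nu\to B_0$.

Let $B'=U\cup_\partial(-U)$ be the double of $U$. Map it to
$\CP^\infty\times Z$ by $(\ell,g)$ on the first half and by $(*,g)$ on
the second. In the relative bordism group, both $B$ and $B'$ represent
$[U,\partial U]$. Hence $[B]-[B']$ comes from $\Omega_*^{\Spin}(Z)$, and
its transfer comes from $S^1\times Z$.

The manifold $B'$ is the projective bundle $P(\nu\oplus\C)\to B_0$, and
the line bundle $L$ pulled back from $\CP^\infty$ has degree $\pm1$ on
the fibers. By the Leray--Hirsch theorem, $L$ or its dual is the
tautological bundle of $B'=P(E)$, where $E$ is $\nu\oplus\C$ tensored
with a line bundle on $B_0$. Therefore $S(L)=S(E)$ and
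\[
S(L^4)=S(E)/C_4.
\]
This is a bundle over $B_0$ whose fiber is the round lens space $S^3/C_4$
and whose structure group $U(2)$ acts by isometries. Shrinking the fibers
gives it a PSC metric \cite[9.59 and 9.70]{Besse}.
\end{proof}

Let $T_n\subset ko_n(BG)$ be the image of $ko_n(S^1\times S^1)$. We call
its elements \emph{toral}.

\begin{proposition}[Generation in even degrees]\label{prop:even}
For every even $n$,
\[
ko_n(BG)=P_n(BG)+T_n.
\]
\end{proposition}

\begin{proof}
Suppose that $Z$ is a point and $n$ is arbitrary, or that $Z=Y$ and $n$
is even. By Lemma~\ref{lem:oddcells}, the group
\[
ku_n(\CP^\infty\times Z,Z)\cong\bigoplus_{j\geq1}ku_{n-2j}(Z)
\]
is torsion-free. By Lemma~\ref{lem:transfer}(i), so is
$ko_n(\CP^\infty\times Z,Z)$, which is isomorphic to the kernel of the
projection $ko_n(\CP^\infty\times Z)\to ko_n(Z)$.

The kernel of the projection $ko_n(Y\times Z)\to ko_n(Z)$ is a torsion
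group. It is therefore killed by $\pi$ and lies in the image of $\tau$.
The complementary summand $ko_n(Z)$ comes from $S^1\times Z$. So
Lemma~\ref{lem:transfer}(ii) gives
\[
ko_n(Y\times Z)=P_n(Y\times Z)+\im ko_n(S^1\times Z).
\]
Apply this first with $Z=Y$. The group $ko_n(S^1\times Y)$ is spanned by
cross products of classes in $ko_*(S^1)$ and $ko_*(Y)$. Applying the case
$Z=*$ to the second factors completes the proof.
\end{proof}

\section{The augmentation ideal}\label{sec:algebra}

Let $\chi$ be the standard character of $C_4$, and let $\alpha,\beta$ be
its pullbacks along the two projections of $G$. Put
\[
t=\chi-1,\qquad x=\alpha-1,\qquad y=\beta-1,\qquad\delta=xy(x-y).
\]
The augmentation ideals of the complex representation rings of $C_4$ and
$G$ are $I=(t)$ and $J=(x,y)$. The second ring, being localized at $2$,
is a local ring with maximal ideal $(2,J)$. With
\[
q(t)=4+6t+4t^2+t^3
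\]
the defining relations are $tq(t)=0$ and $xq(x)=yq(y)=0$. As a module,
$I\cong\Z_{(2)}[t]/(q)$, and $t$ acts on it injectively with cokernel
$\Z/4$. Hence $I^k/I^{k+1}\cong\Z/4$, generated by $t^k$, for $k\geq1$.

\subsection{Restriction to cyclic subgroups}

\begin{lemma}[Three relations]\label{lem:relations}
We have $4J\subset J^2$, $\ 2\delta\in\delta J^2\subset J^5$, and
$\delta^2\in J^7$.
\end{lemma}

\begin{proof}
The first relation follows from $xq(x)=yq(y)=0$. Next,
\[
0=xy\bigl(q(x)-q(y)\bigr)=\delta\,(6+4x+4y+x^2+xy+y^2).
\]
Subtracting $\delta q(x)=0$ gives $2\delta(1-x+2y)\in\delta J^2$. The
factor $1-x+2y$ is a unit, which proves the second relation.

The characters $\alpha^2$ and $\beta^2$ take only the values $\pm1$, so
\[
0=(\alpha^2-1)(\beta^2-1)(\alpha^2-\beta^2)=\delta\,(2+x)(2+y)(2+x+y).
\]
The product of the last three factors is congruent to $\delta$ modulo the
ideal $(8)+4J+2J^2$. By the second relation, $\delta$ times this ideal
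lies in $J^7$.
\end{proof}

\begin{lemma}[Cyclic detection]\label{lem:detection}
For $m\geq1$, restriction along all homomorphisms $i:C_4\to G$ is an
injection
\[
J/J^{m+1}\longrightarrow\bigoplus_i I/I^{m+1}.
\]
\end{lemma}

\begin{proof}
It suffices to prove injectivity on each $J^k/J^{k+1}$. An element of
this group is represented by $Q(x,y)$, where $Q$ is a binary form of
degree $k$. If $i^*\alpha=\chi^a$ and $i^*\beta=\chi^b$, it restricts to
$Q(a,b)t^k$. So suppose that all values of $Q$ at integers are divisible
by $4$.

The values at $(1,0)$, $(0,1)$ and $(1,1)$ show that
$Q\equiv\delta Q_1\pmod4$ for a form $Q_1$; forms of negative degree are
zero. At $(1,2)$, $(2,1)$ and $(1,-1)$ the form $\delta$ equals $\pm2$,
so $Q_1$ is even there. These points reduce to the three nonzero points
of $\F_2^2$, whence $Q_1\equiv\delta Q_2\pmod2$. Thus $Q$ lies in the
homogeneous ideal $(4,2\delta,\delta^2)$ of the polynomial ring, and
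$Q(x,y)\in J^{k+1}$ by Lemma~\ref{lem:relations}.
\end{proof}

\subsection{Complex conjugation}
Fix $m\geq3$ and define
\[
\theta:J\to J,\qquad\theta\gamma=\gamma+(-1)^m\bar\gamma.
\]
Since $\bar x=-\bar\alpha x$ and $\bar y=-\bar\beta y$, conjugation acts
on $J^k/J^{k+1}$ by $(-1)^k$. Hence $\theta(J^{m+1})\subset J^{m+2}$, and
we have subgroups
\[
F_m^0=J^{m+1}+\ker\theta\quad\subset\quad F_m=\theta^{-1}(J^{m+2}).
\]

\begin{lemma}[Conjugation and the filtration]\label{lem:norm}
If $m\geq4$, then $F_m^0=F_m$. The subgroup $F_3^0$ has index at most two
in $F_3$, and $\delta\in F_3$.
\end{lemma}

\begin{proof}
Put $x'=x+\bar x=\bar\alpha x^2$ and $y'=y+\bar y=\bar\beta y^2$, and set
\[
\psi=xx'+xy'+yy'\in J^3,\qquad
\phi=\psi+\bar\psi=x'^2+x'y'+y'^2\in J^4.
\]
As a function on $G$, the element $\phi$ is real and is positive away
from the identity. So multiplication by $\phi$ is injective on $J$. We
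claim that
\begin{equation}\label{eq:phi}
J^k=\phi J^{k-4}\quad(k\geq9),\qquad |J^8/\phi J^4|\leq2.
\end{equation}

Modulo $J^5$ the element $\phi$ equals the form $\Phi=x^4+x^2y^2+y^4$. By
Lemma~\ref{lem:relations}, the group $L_k=J^k/(\phi J^{k-4}+J^{k+1})$ is
a quotient of the degree-$k$ part of
$\Z_{(2)}[x,y]/(4,2\delta,\delta^2,\Phi)$. Over $\F_2$ the forms $\Phi$
and $\delta$ are coprime. The quotient of $\F_2[x,y]$ by two coprime
forms of degrees $a$ and $b$ has dimension one in degree $a+b-2$ and
vanishes in higher degrees. Applied to $(\delta,\Phi)$, this shows that
$2L_k=0$ for $k\geq6$. Applied to $(\delta^2,\Phi)$, it then shows that
$|L_8|\leq2$ and that $L_k=0$ for $k\geq9$. Nakayama's lemma gives the
first part of \eqref{eq:phi}. In particular $J^9\subset\phi J^4$, so
$J^8/\phi J^4=L_8$, which gives the second part.

Now consider the homomorphism
\[
F_m\longrightarrow J^{m+5}/\phi J^{m+1},\qquad
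\gamma\longmapsto\psi\cdot\theta\gamma.
\]
If $\gamma$ is in its kernel, then $\psi\cdot\theta\gamma=\phi\gamma'$
with $\gamma'\in J^{m+1}$. Apply $\theta$ to both sides. Since
$\overline{\theta\gamma}=(-1)^m\theta\gamma$, we obtain
$\phi\cdot\theta\gamma=\phi\cdot\theta\gamma'$. Hence
$\gamma-\gamma'\in\ker\theta$ and $\gamma\in F_m^0$. The assertions about
$F_m^0$ now follow from \eqref{eq:phi}.

Finally, $\bar\delta=-\alpha^2\beta^2\delta$. For $m=3$ this gives
\[
\theta\delta=(1+\alpha^2\beta^2)\delta
=(1-\alpha\beta)^2\delta+2\alpha\beta\delta,
\]
which lies in $J^5$ by Lemma~\ref{lem:relations}.
\end{proof}

\section{Connective K-theory in odd degrees}\label{sec:odd}

\subsection{The pairing with representations}
Write $J_\Gamma$ for $I$ or $J$. Since $B\Gamma$ is rationally acyclic,
the Bockstein
\[
\partial:\widetilde h_{2m}(B\Gamma;\Q/\Z)\longrightarrow
\widetilde h_{2m-1}(B\Gamma)
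\]
is an isomorphism in each of our homology theories $h$. For
$z\in K_{2m-1}(B\Gamma)$ define $\rho_z\in J_\Gamma^\vee$ by
\[
\langle\gamma,\partial^{-1}z\rangle=\rho_z(\gamma)\,v^m
\in K_{2m}(*;\Q/\Z).
\]
We use the same notation for connective classes $z$. The pairing is
natural in $\Gamma$, and the definition gives
\begin{equation}\label{eq:rho}
\rho_{vz}=\rho_z,\qquad
\rho_{\bar z}(\gamma)=(-1)^m\rho_z(\bar\gamma).
\end{equation}

\begin{lemma}[Properties of the pairing]\label{lem:pairing}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item A class $z\in K_{2m-1}(B\Gamma)$ is determined by $\rho_z$.
\item Let $z\in ku_{2m-1}(B\Gamma)$ have image $[z]$ in
$H_{2m-1}(B\Gamma)$. Then $\rho_z$ vanishes on $J_\Gamma^{m+1}$, and for
one-dimensional characters $\lambda_1,\dots,\lambda_m$,
\[
\rho_z\bigl((\lambda_1-1)\cdots(\lambda_m-1)\bigr)
=\bigl\langle c_1(\lambda_1)\cdots c_1(\lambda_m),
\partial^{-1}[z]\bigr\rangle.
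\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For a finite complex $Z$, the Kronecker product identifies
$\widetilde K_0(Z;\Q/\Z)$ with $\widetilde K^0(Z)^\vee$. The completion
theorem \cite{AtiyahSegal} says that the groups $\widetilde K^0$ of the
finite skeleta of $B\Gamma$ form an inverse system pro-isomorphic to
$\{J_\Gamma/J_\Gamma^k\}$. Passing to the colimit identifies
$\widetilde K_0(B\Gamma;\Q/\Z)$ with
$\bigcup_k(J_\Gamma/J_\Gamma^k)^\vee\subset J_\Gamma^\vee$.

(ii) We have $\lambda-1=ve_\lambda$, where the Euler class
$e_\lambda\in ku^2(B\Gamma)$ lifts $c_1(\lambda)$. A product of $k$ such
Euler classes pairs with $\partial^{-1}z$ in $ku_{2m-2k}(*;\Q/\Z)$. This
group is zero for $k=m+1$, and maps isomorphically to $H_0(*;\Q/\Z)$ for
$k=m$. The elements $\lambda-1$ span $J_\Gamma$, so both claims follow.
\end{proof}

\subsection{Cyclic induction}

\begin{proposition}[The odd complex groups]\label{prop:complex}
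For $m\geq1$ the pairing gives isomorphisms
\[
ku_{2m-1}(Y)\cong(I/I^{m+1})^\vee,\qquad
ku_{2m-1}(BG)\cong(J/J^{m+1})^\vee.
\]
Moreover, $ku_{2m-1}(BG)$ is generated by the images of $ku_{2m-1}(Y)$
under the homomorphisms $i:C_4\to G$.
\end{proposition}

\begin{proof}
The first map is injective by Lemmas~\ref{lem:oddcells}
and~\ref{lem:pairing}, and both of its groups have order $4^m$.

For $n$ odd, split $ku_n(BG)=ku_n(Y)\oplus\widetilde{ku}_n(Y_+\wedge Y)$.
By \eqref{eq:gysin} for the pair $(Y,*)$ and by Lemma~\ref{lem:oddcells},
the second summand injects into
$\widetilde{ku}_n(\CP^\infty_+\wedge Y)$, and hence into
$\widetilde K_n(\CP^\infty_+\wedge Y)$. Thus $ku_n(BG)$ injects into
$K_n(BG)$, and the right-hand map in the commutative square
\[
\begin{CD}
\bigoplus_i ku_{2m-1}(Y)@>>>ku_{2m-1}(BG)\\
@V{\cong}VV @VV{\rho}V\\
\bigoplus_i(I/I^{m+1})^\vee@>>>(J/J^{m+1})^\vee
\end{CD}
\]
is injective. The bottom map is onto by Lemma~\ref{lem:detection}. So the
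right-hand map is bijective and the top map is onto.
\end{proof}

\begin{corollary}[Realifications are PSC classes]\label{cor:realification}
For odd $n\geq5$, the image of $R:ku_{n+2}(BG)\to ko_n(BG)$ lies in
$P_n(BG)$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:complex} and naturality, it suffices to show
that $Rz\in P_n(Y)$ for $z\in ku_{n+2}(Y)$. For a real representation $E$
we have $\langle E,Rz\rangle=R\langle E\otimes\C,z\rangle=0$, because
$K_{n+2}(*)=0$. So Theorem~\ref{thm:cyclic} applies.
\end{proof}

\subsection{From complex to real classes}

\begin{proposition}[A criterion for realification]\label{prop:real}
Let $n=2m-1\geq5$, and let $\xi\in ko_n(BG)$ have zero index.
\begin{enumerate}[\upshape(i)]
\item The functional $\rho_{c\xi}$ vanishes on $F_m^0$.
\item If it vanishes on $F_m$, then $\xi=Rw+\eta\zeta$ for some
$w\in ku_{n+2}(BG)$ and $\zeta\in ko_{n-1}(BG)$.
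\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Lemma~\ref{lem:pairing}(ii), we need only consider
$\gamma\in\ker\theta$. If $m$ is even, then $\bar\gamma=-\gamma$.
Expanding in characters shows that $\gamma=\gamma'-\overline{\gamma'}$
with $\gamma'\in J$. Since $c\xi$ is fixed by conjugation,
\eqref{eq:rho} gives $\rho_{c\xi}(\gamma)=0$.

If $m$ is odd, then $\bar\gamma=\gamma$. So $\gamma$ is a combination of
real characters and sums $\lambda+\bar\lambda$, that is, the
complexification of a virtual real representation $E$. Then
\[
\rho_{c\xi}(\gamma)\,v^m=c\langle E,\partial^{-1}\xi\rangle,\qquad
\partial\langle E,\partial^{-1}\xi\rangle=\langle E,\xi\rangle=0.
\]
The Bockstein $KO_{2m}(*;\Q/\Z)\to KO_{2m-1}$ is injective, because
$KO_{2m}\otimes\Q=0$ for odd $m$. Hence $\rho_{c\xi}(\gamma)=0$.

(ii) The map $\theta$ induces an injection $J/F_m\to J/J^{m+2}$. Since
$\Q/\Z$ is divisible, $\rho_{c\xi}$ extends along it to a functional on
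$J/J^{m+2}$. By Proposition~\ref{prop:complex}, this extension is
$\rho_w$ for some $w\in ku_{n+2}(BG)$. Equations \eqref{eq:cR} and
\eqref{eq:rho} give
\[
\rho_{cRw}=\rho_w\circ\theta=\rho_{c\xi}.
\]
Thus $c(\xi-Rw)=0$, again by Proposition~\ref{prop:complex}, and
\eqref{eq:wood} provides $\zeta$.
\end{proof}

\section{The exceptional dimension five}\label{sec:five}

In degree five, Lemma~\ref{lem:norm} and Proposition~\ref{prop:real} call
for one PSC class that pairs nontrivially with $\delta$.

\begin{proposition}[The five-dimensional class]\label{prop:five}
There is a class $\xi_5\in P_5(BG)$ with $\rho_{c\xi_5}(\delta)=1/2$.
\end{proposition}

\subsection{The construction}
Put $\chi_1=\bar\alpha$, $\chi_2=\beta$ and $\chi_3=\alpha\bar\beta$,
with indices read modulo three. Then $\chi_1\chi_2\chi_3=1$. The subgroup
$G_j=\ker\chi_j$ is cyclic of order four, and the other two characters
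are faithful on it. Let $V=\chi_1\oplus\chi_2\oplus\chi_3$, with
coordinates $(u_1,u_2,u_3)$. The action on $V$ is free away from the
three axes. We shall take four copies of the unit polydisk and close up
the four copies of each axis to a compact curve.

Let $\Sigma\subset\CP^2$ be the curve $z_0^4=z_1^4+z_2^4$. The group of
fourth roots of unity acts on it by multiplying $z_0$. There are four
fixed points, given by $z_0=0$, and the action is free elsewhere. Near
each fixed point a constant multiple $u$ of $z_0/z_1$ is a coordinate in
which the action is standard. Choose the constant so that the disks
$\Delta_1,\dots,\Delta_4$ given by $|u|\leq1$ are disjoint coordinate
disks, and let $\Sigma^\circ$ be the complement of their interiors.

For $j=1,2,3$ let $G$ act on $\Sigma$ through $\chi_j$. Consider the
holomorphic bundle
\[
E_j=\chi_{j+1}\oplus(\bar\chi_{j+1}\otimes T^*\Sigma)
\longrightarrow\Sigma.
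\]
In terms of a local coordinate $u$ on $\Sigma$, write its points as
$(u,w,w'du)$. The holomorphic volume form $du\wedge dw\wedge dw'$ does
not depend on the choice of $u$, and it is $G$-invariant. Near $\Delta_k$
the group acts on $(u,w,w')$ by $(\chi_j,\chi_{j+1},\chi_{j+2})$. So
\begin{equation}\label{eq:chart}
(u,w,w')=(u_j,u_{j+1},u_{j+2})
\end{equation}
is an equivariant chart with values in $V$, in which the volume form is
$du_1\wedge du_2\wedge du_3$.

Choose an invariant Hermitian metric on $E_j$ that is standard in these
charts. Let $W_j$ be the disk bundle of radius $1/2$ over $\Sigma^\circ$.
Take four copies $\Pi_1,\dots,\Pi_4$ of the closed unit polydisk of $V$.
Using \eqref{eq:chart}, glue the part of $W_j$ over $\partial\Delta_k$ to
\[
\{|u_j|=1,\ |u_{j+1}|^2+|u_{j+2}|^2\leq1/4\}\subset\partial\Pi_k.
\]
These twelve regions are disjoint. After rounding corners equivariantly
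we obtain a compact $G$-manifold
\[
W=\Pi_1\cup\dots\cup\Pi_4\cup W_1\cup W_2\cup W_3
\]
of dimension six, with an invariant complex structure and an invariant
holomorphic volume form.

The points of $W$ with nontrivial isotropy are those of the axes and of
the zero sections. They form three copies of $\Sigma$ in the interior of
$W$. Hence $G$ acts freely on $\partial W$. Put $N=\partial W/G$, and let
$g:N\to BG$ classify this covering. The bundle $TN\oplus\mathbb R$ is
complex with trivial determinant, so $N$ is spin. Define $\xi_5=D[N,g]$.

\subsection{The metric and the characteristic number}

\begin{lemma}[Positive scalar curvature]\label{lem:psc}
The manifold $N$ has a PSC metric.
\end{lemma}

\begin{proof}
The quotient of $\Sigma^\circ$ by the action is a four-holed sphere. It
is built from a collar of its boundary by attaching handles of index
$d\in\{1,2\}$. The part of $W_j$ over such a handle is the equivariant
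handle $G\times_{G_j}(D^d\times D^{2-d}\times D^4)$, where $G_j$ acts
linearly on $D^4$. Hence $\partial W$ is obtained from four copies of the
round sphere $S(V)$ by equivariant surgeries of codimension $6-d\geq4$.
By Theorem~\ref{thm:surgery} it has an invariant PSC metric, and this
metric descends to $N$.
\end{proof}

\begin{lemma}[An equivariant degree]\label{lem:degree}
There is a $G$-map $\partial W\to S(V)$ of degree $-8$.
\end{lemma}

\begin{proof}
Extend the coordinates $u$ near the four disks to a smooth equivariant
function $h:\Sigma\to\C$ transverse to $0$. Extend the functions $w'$ to
a smooth, fiberwise complex linear, equivariant function
$\ell:T^*\Sigma\to\C$ that is nonzero on the fibers over the zeros of
$h$. Both extensions exist, since over $\Sigma^\circ$ they are sections
of line bundles on the quotient surface.

Define a $G$-map $\sigma:W\to V$ to be the inclusion on each $\Pi_k$, and
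to be given by $(u_j,u_{j+1},u_{j+2})=(h,w,\ell)$ on $W_j$. It has a
positive zero at the center of each $\Pi_k$. Its zeros in $W_j$ are the
zeros of $h$ on the zero section $\Sigma^\circ$, with the same signs. On
the closed surface $\Sigma$ the signed number of zeros of $h$ is $0$, so
on $\Sigma^\circ$ it is $-4$. Therefore $\sigma/|\sigma|$ has degree
$4-3\cdot4=-8$ on $\partial W$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:five}]
By Lemma~\ref{lem:psc}, $\xi_5\in P_5(BG)$. The Euler class of $V$ is
\[
e(V)=-c_1(\alpha)\,c_1(\beta)\,\bigl(c_1(\alpha)-c_1(\beta)\bigr).
\]
So Lemma~\ref{lem:pairing}(ii) gives
$\rho_{c\xi_5}(\delta)=-\langle e(V),\partial^{-1}g_*[N]\rangle$.

Let $\mathbb D\simeq BG$ and $\mathbb S$ be the disk and sphere bundles
of $EG\times_GV$. The map of Lemma~\ref{lem:degree} lifts $g$ to a map
$\tilde g:N\to\mathbb S$. Passing to the sixteen-fold covers $\partial W$
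and $EG\times S(V)$ shows that
\[
16\,\tilde g_*[N]=-8\,[S(V)]\quad\text{in }H_5(\mathbb S).
\]
Choose a rational $6$-chain $b$ in $\mathbb D$ whose boundary is an
integral cycle in $\mathbb S$ representing $\tilde g_*[N]$. Modulo $\Z$,
this chain represents $\partial^{-1}g_*[N]$. Its class in
$H_6(\mathbb D,\mathbb S;\Q)\cong H_5(\mathbb S;\Q)$ is $-1/2$ times the
class of a fiber. An integral Thom cocycle therefore takes the value
$-1/2$ on $b$. Since this cocycle represents $e(V)$ on $\mathbb D$, the
proposition follows.
\end{proof}

\section{The GLR kernel and proof of the main result}
\label{sec:conclusion}

\begin{lemma}[Toral classes]\label{lem:toral}
For $n\geq5$, every class of zero index in $T_n$ lies in $P_n(BG)$.
\end{lemma}

\begin{proof}
Let $s\in\widetilde{ko}_1(Y)\cong\Z/4$ be the image of the generator of
$\widetilde{ko}_1(S^1)$, and put $p=s\times s$. A toral class has the
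form
\[
a_0+a_1(s\times1)+a_2(1\times s)+a_3p,\qquad a_i\in ko_*.
\]
A real representation $E$ of $C_4$ has $\langle E,s\rangle\in\{0,\eta\}$.
The value is $0$ for the trivial representation. It is $\eta$ for the
sign representation, which restricts to the M\"obius bundle on $S^1$.
Pairing with the four real characters of $G$ therefore shows that zero
index implies
\[
a_0=0,\qquad\eta a_1=\eta a_2=0,\qquad\eta^2a_3=0.
\]

If $a\in ko_k$ satisfies $k\geq4$ and $\eta a=0$, then $as$ has zero
index, and $as\in P_{k+1}(Y)$ by Theorem~\ref{thm:cyclic}. This takes
care of the terms with $a_1$ and $a_2$. Since $ko_3=0$, it also takes
care of $a_3p=(a_3s)\times s$ when $\eta a_3=0$. The only remaining
possibility is $a_3=\eta\mu^d$ with $d\geq1$. So it suffices to show that
$\eta\mu p\in P_{11}(BG)$.

Since $I$ is a free $\Z_{(2)}$-module, there is $\kappa\in I^\vee$ with
$4\kappa=\rho_{cs}$. By Lemma~\ref{lem:pairing}(ii), $\kappa$ vanishes on
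$4I^2$. The relation $tq(t)=0$ gives $t^4\in2I$, so $I^8\subset4I^2$. By
Proposition~\ref{prop:complex}, $\kappa=\rho_z$ for some
$z\in ku_{13}(Y)$, and $4z=v^6c(s)$. Hence
\[
v^6c(p)=4z\times c(s)=z\times c(4s)=0.
\]
Exactness of \eqref{eq:wood} for a point gives $R(v^6)=\eta^2\mu$. Thus
$\eta^2\mu p=R(v^6c(p))=0$. By \eqref{eq:wood} again, $\eta\mu p$ lies in
the image of $R$, and Corollary~\ref{cor:realification} applies.
\end{proof}

\begin{theorem}[Generation of the kernel]\label{thm:kernel}
For $n\geq5$, every class $\xi\in ko_n(BG)$ of zero index lies in
$P_n(BG)$.
\end{theorem}

\begin{proof}
PSC classes have zero index. So by Lemma~\ref{lem:toral} it is enough to
show that $\xi\in P_n(BG)+T_n$. For even $n$ this is
Proposition~\ref{prop:even}.

Let $n=2m-1$. By Proposition~\ref{prop:real}(i), $\rho_{c\xi}$ induces a
functional on $F_m/F_m^0$. For $n\geq7$ this group is zero by
Lemma~\ref{lem:norm}. For $n=5$ it has order at most two, and $\xi_5$
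induces a nonzero functional on it, by Proposition~\ref{prop:five} and
because $\delta\in F_3$. After subtracting $\xi_5$ if necessary, we may
thus assume in all cases that $\rho_{c\xi}$ vanishes on $F_m$.

Proposition~\ref{prop:real}(ii) now gives $\xi=Rw+\eta\zeta$. The first
term lies in $P_n(BG)$ by Corollary~\ref{cor:realification}. The class
$\zeta$ has even degree, so the second term lies in $P_n(BG)+T_n$ by
Proposition~\ref{prop:even}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The index of a PSC manifold vanishes by \cite{Rosenberg}. Conversely,
suppose that the index of $M$ vanishes. By Theorem~\ref{thm:kernel},
there is an odd integer $k$ such that the integral class $kD[M,f]$ is
represented by a closed spin PSC manifold over $BG$. The class $D[M,f]$
is reduced, so its order is a power of two, and it is an integer multiple
of $kD[M,f]$. It is therefore represented by a PSC manifold as well.
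Theorem~\ref{thm:stolz} gives a PSC metric on $M$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABP}
D.~W. Anderson, E.~H. Brown, Jr., and F.~P. Peterson.
The structure of the Spin cobordism ring.
{\em Ann. of Math. (2)}, 86:271--298, 1967.

\bibitem{APS}
M.~F. Atiyah, V.~K. Patodi, and I.~M. Singer.
Spectral asymmetry and Riemannian geometry. II.
{\em Math. Proc. Cambridge Philos. Soc.}, 78:405--432, 1975.

\bibitem{AtiyahSegal}
M.~F. Atiyah and G.~B. Segal.
Equivariant $K$-theory and completion.
{\em J. Differential Geom.}, 3:1--18, 1969.

\bibitem{BGHR}
N.~B\'arcenas, L.~E. Garc\'ia-Hern\'andez, and R.~Reinauer.
The Gromov--Lawson--Rosenberg conjecture for the group $\Z/4\times\Z/4$.
arXiv:2408.07895, 2024; revised 2026.

\bibitem{Besse}
A.~L. Besse.
{\em Einstein manifolds}. Springer, Berlin, 1987.

\bibitem{BGS}
B.~Botvinnik, P.~Gilkey, and S.~Stolz.
The Gromov--Lawson--Rosenberg conjecture for groups with periodic
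cohomology.
{\em J. Differential Geom.}, 46(3):374--405, 1997.

\bibitem{BotvinnikRosenberg}
B.~Botvinnik and J.~Rosenberg.
Positive scalar curvature for manifolds with elementary abelian
fundamental group.
{\em Proc. Amer. Math. Soc.}, 133:545--556, 2005.

\bibitem{BG03}
R.~R. Bruner and J.~P.~C. Greenlees.
The connective $K$-theory of finite groups.
{\em Mem. Amer. Math. Soc.}, 165(785), 2003.

\bibitem{BG10}
R.~R. Bruner and J.~P.~C. Greenlees.
{\em Connective real $K$-theory of finite groups}.
Math. Surveys Monogr. 169. Amer. Math. Soc., Providence, RI, 2010.

\bibitem{ConnerFloyd}
P.~E. Conner and E.~E. Floyd.
{\em Differentiable periodic maps}. Springer, Berlin, 1964.

\bibitem{Davis}
D.~Davis.
Topological complexity of 2-torsion lens spaces and $ku$-(co)homology.
{\em Morfismos}, 18(2), 2014.

\bibitem{Fuehring}
S.~F\"uhring.
A smooth variant of Baas--Sullivan theory and positive scalar curvature.
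{\em Math. Z.}, 274:1029--1046, 2013.

\bibitem{GVW}
J.~Gonz\'alez, M.~Velasco, and W.~S. Wilson.
Biequivariant maps on spheres and topological complexity of lens spaces.
arXiv:1111.4669, 2011.

\bibitem{GromovLawson}
M.~Gromov and H.~B. Lawson, Jr.
The classification of simply connected manifolds of positive scalar
curvature.
{\em Ann. of Math. (2)}, 111(3):423--434, 1980.

\bibitem{HankeSymmetry}
B.~Hanke.
Positive scalar curvature with symmetry.
{\em J. Reine Angew. Math.}, 614:73--115, 2008. arXiv:math/0512284.

\bibitem{HankeOdd}
B.~Hanke.
Positive scalar curvature on manifolds with odd order abelian fundamental
groups.
{\em Geom. Topol.}, 25:497--546, 2021.

\bibitem{Hashimoto}
S.~Hashimoto.
On the connective $K$-homology groups of the classifying spaces
$B\Z/p^r$.
{\em Publ. Res. Inst. Math. Sci.}, 19(2):765--771, 1983.

\bibitem{Malhotra}
A.~Malhotra.
The Gromov--Lawson--Rosenberg conjecture for some finite groups.
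arXiv:1305.0455, 2013.

\bibitem{Reinauer}
R.~Reinauer.
{\em Real and complex connective $K$-homology of finite abelian
$2$-groups}.
PhD thesis, University of M\"unster, 2020.

\bibitem{Rosenberg}
J.~Rosenberg.
$C^*$-algebras, positive scalar curvature, and the Novikov conjecture.
III.
{\em Topology}, 25:319--336, 1986.

\bibitem{RosenbergStolz}
J.~Rosenberg and S.~Stolz.
A ``stable'' version of the Gromov--Lawson conjecture.
{\em Contemp. Math.}, 181:405--418, 1995.

\bibitem{Schick}
T.~Schick.
A counterexample to the (unstable) Gromov--Lawson--Rosenberg conjecture.
{\em Topology}, 37(6):1165--1168, 1998.

\bibitem{Siegemeyer}
C.~Siegemeyer.
{\em On the Gromov--Lawson--Rosenberg conjecture for finite abelian
$2$-groups of rank $2$}.
PhD thesis, University of M\"unster, 2013.

\bibitem{Stolz}
S.~Stolz.
Splitting certain $M\Spin$-module spectra.
{\em Topology}, 33(1):159--180, 1994.

\bibitem{StolzSurvey}
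S.~Stolz.
Positive scalar curvature -- constructions and obstructions.
arXiv:2202.05904, 2022.

\bibitem{Stong}
R.~E. Stong.
{\em Notes on cobordism theory}.
Princeton University Press, Princeton, NJ, 1968.

\bibitem{Wilson}
G.~Wilson.
$K$-theory invariants for unitary $G$-bordism.
{\em Quart. J. Math. Oxford Ser. (2)}, 24:499--526, 1973.

\end{thebibliography}
\end{document}
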